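# Quantum Quotient Spaces from Leading Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one elementary proof of Brzeziński's results that the quantum plane and the general quantum two-spheres are quantum quotient spaces. A fixed point is shown to be a fraction of two elements of the homogeneous space, and a comparison of leading terms removes the denominator. The proof works over any field, for any non-zero $q$ and for all the spheres.

## 0. Introduction

The functions on a coset space $G/G_0$ are the functions on $G$ fixed by $G_0$. An embeddable homogeneous space $B$ of a quantum group $H$ may have no quantum subgroup to play the part of $G_0$, but it always determines a quotient coalgebra $C$ of $H$. The space $B$ lies in the fixed point space $H^{coC}$, and is called a *quantum quotient space* if the two coincide. Brzeziński proved that they coincide for Manin's plane in $GL_q(2)$ [B, Theorem 4.1] and for the Podleś spheres $S^2_q(\mu,\nu)$, $\mu\ne\nu$, in $SU_q(2)$ [B, Proposition 5.4]. For the plane he expands the coaction in $q$-binomial coefficients. For the spheres he spans $C$ by evaluating a family of determinants, and then deforms to the standard sphere.

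The result on spheres can also be reached through general theory. Dijkhuizen and Koornwinder [DK] describe the spheres by twisted primitive elements of $U_q(\mathfrak{sl}_2)$. By a theorem of Takeuchi [T], faithful flatness of $H$ over $B$ implies $B=H^{coC}$. Faithful flatness was proved for the spheres by Müller and Schneider [MS], and for all coideal $*$-subalgebras of compact quantum group algebras by Chirvasitu [Ch]. This covers the case $\mu=\nu$, conjectured in [B]. The shortest such argument known to us uses the Haar state to project $H$ orthogonally, and $B$-linearly, onto $B$. All these routes rest on the representation theory of the quantum group, and for the plane no $B$-linear projection exists (Remark 4.2).

We project onto the division ring of fractions of $B$ instead, which requires only linear algebra. It follows that a fixed point $u$ satisfies $bu=b'$ for some non-zero $b\in B$ and some $b'\in B$. The leading terms of the plane and of the spheres have the same simple form, and this form forces $u\in B$. Thus one argument proves both results, without the Haar state, representation theory, flatness or any knowledge of $C$. Beyond the standard presentations of the algebras, we quote only Ore's construction of fractions.

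The separate ingredients are not new. Proposition 2.1 is a direct form of two known facts: the fixed points are the dominion of $B$ (see [S2]), and a division subring is its own dominion. Rings of fractions were brought into this subject by Skryabin [S1], whose recent paper [S3] develops the correspondence with quotient coalgebras in great generality. The embedding in Lemma 3.1 is a Gauss decomposition (cf. [I]), and its leading terms give the known associated graded algebra of $SL_q(2)$ (cf. [G]). Lemma 3.2 is Jategaonkar's argument [J], and the subtraction of leading terms is familiar from subalgebra bases [RS]. Our contribution is to combine them into the criterion of Proposition 3.3.

Section 1 fixes the notation. Sections 2 and 3 contain the two steps of the proof. They are applied to the plane in Section 4 and to the spheres in Section 5.

## 1. Preliminaries

We work over an arbitrary field $k$ and fix a non-zero $q\in k$. A Hopf algebra $H$ has counit $\epsilon$, antipode $S$ and coproduct $\Delta h=h_{(1)}\otimes h_{(2)}$. An *embeddable $H$-space* is identified with its image in $H$, that is, with a subalgebra $B$ such that $\Delta B\subset H\otimes B$. Put
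$$B^+=B\cap\ker\epsilon,\qquad C=H/B^+H,$$
and let $\pi:H\to C$ be the quotient map. For $b\in B^+$ we have
$$\Delta b=b_{(1)}\otimes\bigl(b_{(2)}-\epsilon(b_{(2)})\bigr)+b\otimes1 .$$
Hence $B^+H$ is a coideal and $C$ is a coalgebra. This coideal is the one called $J_\kappa$ in [B]. The fixed point space is
$$H^{coC}=\{u\in H;\ u_{(1)}\otimes\pi(u_{(2)})=u\otimes\pi(1)\}.$$
It contains $B$, since $\pi(b)=\epsilon(b)\pi(1)$ for $b\in B$.

The Hopf algebra $GL_q(2)$ has generators $\alpha,\beta,\gamma,\delta$, a central invertible generator $c$, and the relations
$$\begin{gathered}
\alpha\beta=q\beta\alpha,\quad \alpha\gamma=q\gamma\alpha,\quad \beta\gamma=\gamma\beta,\quad \beta\delta=q\delta\beta,\quad \gamma\delta=q\delta\gamma,\\
\alpha\delta-q\beta\gamma=c=\delta\alpha-q^{-1}\beta\gamma .
\end{gathered}\tag{1-1}$$
Its coproduct and counit are the matrix ones for $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$. Setting $c=1$ gives $SL_q(2)$. For $k=\mathbf C$ and real $q$, this is $SU_q(2)$ with the $*$-structure forgotten.

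We use Ore's theorem in the following form [GW, Chapter 6]. Let $A$ be a domain in which any two non-zero elements have a non-zero common left multiple. Then $A$ lies in a division ring consisting of the fractions $a^{-1}a'$, $a,a'\in A$, $a\neq0$, and any embedding of $A$ in a division ring extends to these fractions.

The sign $\doteq$ means equality up to a non-zero scalar.

## 2. Fixed points as fractions

In this section $H$ is any Hopf algebra and $B$ is any embeddable $H$-space.

**Proposition 2.1.** *Let $D$ be an algebra containing $H$, and let $Q$ be a division subalgebra of $D$ containing $B$. Then $H^{coC}\subset Q$.*

*Proof.* Since $D$ is a left vector space over $Q$, there is a left $Q$-linear projection $E:D\to Q$. Define $\theta:H\to D$ by $\theta(h)=S(h_{(1)})E(h_{(2)})$. If $b\in B$, we may take all the $b_{(2)}$ in $B\subset Q$, so
$$\theta(bh)=S(h_{(1)})S(b_{(1)})\,b_{(2)}E(h_{(2)})=\epsilon(b)\theta(h).$$
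Thus $\theta$ factors through $\pi$. For $u\in H^{coC}$ we obtain
$$E(u)=u_{(1)}\theta(u_{(2)})=u\,\theta(1)=u,$$
and so $u\in Q$. ∎

*Remark 2.2.* The same calculation shows that $h\mapsto S(h_{(1)})\otimes_Bh_{(2)}$ factors through $\pi$. Hence the canonical map $H\otimes_BH\to H\otimes C$, $u\otimes_Bv\mapsto uv_{(1)}\otimes\pi(v_{(2)})$, has the usual inverse $u\otimes\pi(h)\mapsto uS(h_{(1)})\otimes_Bh_{(2)}$. So whenever $B=H^{coC}$, the algebra $H$ is a $C$-Galois extension of $B$, as in [B, Example 3.4].

## 3. Removing the denominator

From now on $H$ is $GL_q(2)$ or $SL_q(2)$. Let $T$ be the algebra generated by $s^{\pm1},t$ with the relation $st=qts$. It has the basis $s^it^j$, $i\in\mathbf Z$, $j\geq0$, and is graded by $i+j$. For $n\ge0$ let $R_n$ be the span of $s^n,s^{n-1}t,\dots,t^n$. For $GL_q(2)$ put $T'=T[c^{\pm1}]$, with $c$ central. For $SL_q(2)$ put $T'=T$ and $c=1$. Define
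$$\Lambda=T\otimes T'.$$
Up to powers of $q$, monomials in $\Lambda$ multiply by adding exponents. Comparing lexicographically highest monomials, we see that $T$, $T'$ and $\Lambda$ are domains.

We grade $\Lambda$ by the degree in the first tensor factor. The top homogeneous component of a non-zero $u\in\Lambda$ is its *leading term* $\ell(u)$, and $\deg u$ is the degree of $\ell(u)$. Since $\Lambda$ is a domain, $\ell(uv)=\ell(u)\ell(v)$. We also use the following evident fact.

$(*)$ *Elements with linearly independent leading terms are linearly independent. The leading term of a non-trivial combination of them is the corresponding combination of the leading terms of its summands of highest degree.*

**Lemma 3.1.** *The formulae*
$$\alpha=s\otimes s,\qquad \beta=s\otimes t,\qquad \gamma=t\otimes s,\qquad \delta=t\otimes t+s^{-1}\otimes s^{-1}c$$
*embed $H$ in $\Lambda$. Every non-zero $u\in H$ has $\deg u\geq0$ and $\ell(u)\in R_{\deg u}\otimes T'$.*

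*Proof.* The first row of (1-1) follows term by term from $st=qts$ and $ts^{-1}=qs^{-1}t$. The second follows from
$$\alpha\delta=st\otimes st+c,\qquad \delta\alpha=ts\otimes ts+c,\qquad \beta\gamma=st\otimes ts .$$
By (1-1), $H$ is spanned by the monomials $c^n\alpha^i\beta^j\gamma^l\delta^m$ with $im=0$, where $n=0$ for $SL_q(2)$. Their images satisfy
$$\ell(c^n\alpha^i\beta^j\gamma^l\delta^m)\doteq s^{i+j}t^{l+m}\otimes s^{i+l}t^{j+m}c^n .$$
The exponents on the right determine $n$ and $i-m$, hence $i$ and $m$, hence $j$ and $l$. So these leading terms are linearly independent, and $(*)$ gives both assertions. ∎

**Lemma 3.2.** *Any two non-zero elements $f,g$ of a subalgebra $A\subset\Lambda$ have a non-zero common left multiple in $A$.*

*Proof.* Suppose that $Af\cap Ag=0$. Then $af+a'g=0$, with $a,a'\in A$, implies $a=a'=0$. By induction on $n$, the $2^n$ words of length $n$ in $f,g$ are linearly independent. But they lie in the span of the monomials of $\Lambda$ whose exponents are $O(n)$ in absolute value, and there are only $O(n^5)$ of these. ∎

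**Proposition 3.3.** *Let $w\in R_d$ be non-zero, $d\geq1$. Let $B$ be an embeddable $H$-space spanned by elements whose leading terms form a basis of*
$$\bigoplus_{n\geq0}R_{dn}\otimes w^n .$$
*Then $B=H^{coC}$.*

*Proof.* By $(*)$, the leading terms of the non-zero elements of $B$ are exactly the tensors $f\otimes w^n$ with $0\neq f\in R_{dn}$. By Lemma 3.2 and Ore's theorem, $\Lambda$ lies in a division ring $D$, and the fractions $b^{-1}b'$ of elements of $B$ form a division subalgebra $Q$ of $D$.

Suppose that $B\neq H^{coC}$, and choose $u\in H^{coC}\setminus B$ of least degree. By Proposition 2.1, $bu=b'$ for some non-zero $b,b'\in B$. Taking leading terms gives
$$(f\otimes w^i)\,\ell(u)=f'\otimes w^j,\qquad 0\ne f\in R_{di},\quad 0\ne f'\in R_{dj}.\tag{3-1}$$
Thus $\deg u=dn$, where $n=j-i$, and $n\geq0$ by Lemma 3.1.

Extend $e_0=w^n$ to a basis $e_0,e_1,\dots$ of $T'$, and write $\ell(u)=\sum_m g_m\otimes e_m$ with $g_m\in R_{dn}$. Then (3-1) reads
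$$\sum_m fg_m\otimes w^ie_m=f'\otimes w^ie_0 .$$
Since $T'$ is a domain, the $w^ie_m$ are linearly independent. Hence $fg_m=0$, and so $g_m=0$, for $m\neq0$.

Therefore $\ell(u)=g_0\otimes w^n$ is the leading term of some $b''\in B$. The element $u-b''$ lies in $H^{coC}\setminus B$ and has smaller degree than $u$, a contradiction. ∎

## 4. The quantum plane

Let $H=GL_q(2)$. Manin's plane $k_q^2$ [M] has generators $x,y$ and the relation $xy=qyx$. It is mapped to $H$ by $x\mapsto\alpha$, $y\mapsto\gamma$. The image $B$ is an embeddable $H$-space, since
$$\Delta\alpha=\alpha\otimes\alpha+\beta\otimes\gamma,\qquad \Delta\gamma=\gamma\otimes\alpha+\delta\otimes\gamma .$$
In $\Lambda$ we have
$$\alpha^i\gamma^j=s^it^j\otimes s^{i+j}.$$
Hence $k^2_q\cong B$, and Proposition 3.3 with $d=1$, $w=s$ gives $B=H^{coC}$.

The theorem of [B] also identifies $C$ with the coalgebra of the Hopf algebra $k^2_{q^2}[x^{-1}]$. The latter is generated by $a^{\pm1},b$, with
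$$ab=q^2ba,\qquad \Delta a=a\otimes a,\qquad \Delta b=1\otimes b+b\otimes a .\tag{4-1}$$
To recover this identification, note that $B^+H=(\alpha-1)H+\gamma H$ and that $\gamma H$ is a two-sided ideal and a coideal. So $P=H/\gamma H$ is a bialgebra, and $C=P/(\alpha-1)P$. By (1-1), $P$ is the skew polynomial algebra in $\alpha^{\pm1},\beta,\delta^{\pm1}$ with
$$\alpha\delta=\delta\alpha,\qquad \alpha\beta=q\beta\alpha,\qquad \beta\delta=q\delta\beta .$$
In $P$ the elements $\alpha$ and $\delta$ are group-like, and $\Delta\beta=\alpha\otimes\beta+\beta\otimes\delta$. Therefore
$$a=\alpha^{-1}\delta,\qquad b=\alpha^{-1}\beta$$
have the coproducts (4-1) and satisfy $ba=q^2ab$.

The monomials $\alpha^ib^ma^n\doteq\alpha^{i-m-n}\beta^m\delta^n$, with $i,n\in\mathbf Z$ and $m\geq0$, form a basis of $P$. So the $b^ma^n$ form a basis of a subbialgebra $L$, and $P=(\alpha-1)P\oplus L$. The quotient map thus restricts to a coalgebra isomorphism $L\to C$, which sends $1$ to $\pi(1)$ and $b^ma^n$ to a non-zero multiple of $\pi(\beta^mc^n)$. Reversing the product of $L$ leaves its coalgebra unchanged and gives exactly (4-1). This completes the proof of

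**Theorem 4.1.** *For every non-zero $q$, the coalgebra $C$ has the basis $\pi(\beta^mc^n)$, $m\geq0$, $n\in\mathbf Z$. It is isomorphic to the coalgebra of $k^2_{q^2}[x^{-1}]$, with $\pi(1)$ corresponding to $1$, and*
$$k_q^2=GL_q(2)^{co\,k^2_{q^2}[x^{-1}]}.$$

*Remark 4.2.* There is no left $B$-linear projection $E:H\to B$ in this example. Such a projection would give $1=\alpha E(\delta c^{-1})-q\gamma E(\beta c^{-1})$, whereas no element of $\alpha B+\gamma B$ has a constant term.

## 5. The quantum spheres

Let $H=SL_q(2)$, and let $r,\lambda\in k$ be not both zero. The quantum sphere $S_q^2$ has generators $x,y,z$ and the relations
$$xz=q^2zx,\qquad yz=q^{-2}zy,\qquad xy=-q\,g(z),\qquad yx=-q\,g(q^{-2}z),\tag{5-1}$$
where $g(z)=r^2+\lambda z-z^2$. The sphere $S^2_q(\mu,\nu)$ of [B] is the case $k=\mathbf C$, $r=\sqrt{\mu\nu}$, $\lambda=\mu-\nu$, and the parameter $p$ used there is $r/\lambda$.

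We recall from [P], [NM] the standard algebra map $S^2_q\to H$,
$$\begin{aligned}
x&\mapsto r(q\alpha^2-\beta^2)+\lambda\alpha\beta,\\
y&\mapsto r(q\gamma^2-\delta^2)+\lambda\gamma\delta,\\
z&\mapsto -r(q\alpha\gamma-\beta\delta)-q\lambda\beta\gamma .
\end{aligned}\tag{5-2}$$
(The last factor $q$ is missing from $i_\kappa(z)$ in [B], but appears in the generators of $J_\kappa$ there.) Denoting the images by the same letters, we have
$$\begin{aligned}
\Delta x&=\alpha^2\otimes x+\alpha\beta\otimes\bigl(\lambda-(1+q^{-2})z\bigr)+\beta^2\otimes y,\\
\Delta y&=\gamma^2\otimes x+\gamma\delta\otimes\bigl(\lambda-(1+q^{-2})z\bigr)+\delta^2\otimes y,\\
\Delta z&=-\alpha\gamma\otimes x+\bigl(1+(q+q^{-1})\beta\gamma\bigr)\otimes z-\beta\delta\otimes y-q\lambda\beta\gamma\otimes1 .
\end{aligned}$$
These formulae, and the relations (5-1) for the elements (5-2), follow by substitution from (1-1). They are identities over $\mathbf Z[q^{\pm1},r,\lambda]$, so they hold over any field. In particular, the image $B$ of (5-2) is an embeddable $H$-space.

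**Theorem 5.1.** *For every non-zero $q$ and every $(r,\lambda)\neq(0,0)$, the map (5-2) is an isomorphism of $S_q^2$ onto $SL_q(2)^{coC}$. In particular, $S^2_q(\mu,\nu)\cong SU_q(2)^{coC}$ for all $(\mu,\nu)\neq(0,0)$.*

*Proof.* Put
$$w=r(qs^2-t^2)+\lambda st,$$
a non-zero element of $R_2$. Substituting the formulae of Lemma 3.1 in (5-2), we find
$$\ell(x)=s^2\otimes w,\qquad \ell(z)=-st\otimes w,\qquad \ell(y)=t^2\otimes w .$$
By (5-1), $S^2_q$ is spanned by the monomials $x^iz^jy^l$ with $il=0$. Their images satisfy
$$\ell(x^iz^jy^l)\doteq s^{2i+j}t^{j+2l}\otimes w^{i+j+l}.$$
For fixed $n=i+j+l$, the exponent $2i+j=n+i-l$ takes each of the values $0,1,\dots,2n$ exactly once. Hence these leading terms form a basis of $\bigoplus_nR_{2n}\otimes w^n$. The map (5-2) is injective by $(*)$, and its image is $H^{coC}$ by Proposition 3.3 with $d=2$. ∎

## 6. Conclusions

The quantum plane and the quantum spheres are the cases $d=1$ and $d=2$ of one criterion. The parameters of a sphere enter its proof only through the quadratic form $w$, and all that is asked of $w$ is that it be non-zero. For this reason no separate argument is needed for $\mu=\nu$, for complex parameters, for roots of unity or in positive characteristic. The spanning set of $C$ in [B, Proposition 5.1] is not needed at all. The method makes no assertion about faithful flatness, for which we refer to [MS] and [Ch].
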